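\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}

\title[Bicrossed products of polycyclic groups]
{Bicrossed products of polycyclic groups. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E22, 20F06, 20F16, 20E32, 16T05}
\keywords{The factorization problem, bicrossed products, polycyclic groups, chain conditions, complements}

\begin{abstract}
Let $P = \ZZ^2 \rtimes \ZZ$ be the polycyclic group defined by a hyperbolic matrix. We prove that every countable group embeds in a simple group which is a bicrossed product of two copies of $P$. More generally, we introduce a large class of groups, called admissible, and show that any countable family $(A_i)$ of admissible groups embeds in a simple group $G$ such that $G = A_i A_j$ and $A_i \cap A_j = 1$ for all $i \neq j$. It follows that the maximum condition, the minimum condition, finite rank and finite exponent do not pass from two factors to their product, and that a group $G = AB = AC = BC$ with $A$, $B$, $C$ polycyclic need not be polycyclic-by-finite. This answers questions of Amberg and Chernikov. As an application to the classifying complements problem, one polycyclic subgroup can have polycyclic, free and infinite periodic simple complements at the same time.
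\end{abstract}

\maketitle

\section*{Introduction}

The study of groups $G = AB$ that are products of two subgroups goes back at least to Ore \cite{Ore}. If $A \cap B = 1$, then $G$ can be recovered from two compatible actions of $A$ and $B$ on each other, and it is called a bicrossed product of $A$ and $B$ \cite{Tak}. The construction has counterparts for Lie algebras and Hopf algebras. Agore and Militaru \cite{AM1} developed it for Leibniz algebras, as part of a program that treats the same questions in several categories. The first of these questions reads as follows for groups.

\textbf{Factorization problem.} \textit{Given two groups $A$ and $B$, which groups $G$ contain them in such a way that $G = AB$ and $A \cap B = 1$?}

Matched pairs turn this into a system of equations, as in \cite[Section 4]{AM1}, but they do not tell us how complicated the solutions can be. The classical results suggest that small factors have a small product. By It\^{o}'s theorem \cite{Ito} a product of two abelian groups is metabelian, and the same holds for Leibniz algebras \cite{AM3}. Lennox and Roseblade \cite{LR} and Zaitsev \cite{Zai} proved that a \emph{solvable} product of two polycyclic groups is polycyclic. Similar theorems are known for the minimum condition and for finite rank, again assuming that the product is solvable or nearly so \cite{AFG}. Whether such an assumption is needed is a basic question of the theory. It appears in the Kourovka Notebook in the following forms, due to Chernikov and Amberg \cite[Problems 7.54, 7.56 and 13.27(b)]{Kou}.

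\textbf{Inheritance problem.} \textit{Does a product of two groups of finite rank have finite rank? Does a product of two groups with the maximum (resp. minimum) condition on subgroups satisfy the same condition? If $G = AB = AC = BC$ with $A$, $B$, $C$ polycyclic-by-finite, is $G$ polycyclic-by-finite?}

We shall prove that all these questions have a negative answer, and that the factors need not restrict the subgroups of the product at all: \emph{every countable group embeds in a simple bicrossed product of two copies of the metabelian polycyclic group $\ZZ^2 \rtimes \ZZ$}. The closest earlier examples known to us are Suchkov's non-periodic product of two locally finite groups \cite{Suc} and Muranov's infinite simple group which is a product of finitely many cyclic subgroups \cite{Mur}. Suchkov's factors do not satisfy the finiteness conditions above, and Muranov's construction uses many factors.

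The same construction applies to the converse question, which is studied for Leibniz algebras in \cite[Section 5]{AM1} and for groups in \cite{AM2}.

\textbf{Classifying complements problem.} \textit{Given a subgroup $A$ of $G$ and one complement of it, which other groups occur as complements of $A$ in $G$?}

The paper is organized as follows. Section~\ref{se:prel} fixes the terminology and states three quoted results. In Section~\ref{se:adm} we call a countable group \emph{admissible} if any finite system of inequations of degree at most three in one unknown can be solved in it. We show that there are admissible groups which are polycyclic, metabelian of finite exponent, or satisfy both chain conditions. Section~\ref{se:diag} contains the key step, Theorem~\ref{th:step}: an element $x \notin AB$ can be forced into $AB$ by one relation $x = ab$ without damaging the factors, and this can be repeated. The main result is Theorem~\ref{th:main} in Section~\ref{se:main}: the members of any countable family of admissible groups are pairwise complements in a simple group. The inheritance problem is answered in Corollary~\ref{co:inh}. Section~\ref{se:compl} deals with complements.

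Our tools come from small cancellation theory. The diagrams are a variant of those of Howie \cite{How}, dual to the pictures of Bogley and Pride \cite{BP}. The curvature count is Lyndon's count for the conditions $C(4)$ and $T(4)$ \cite[Chapter V]{LS}, and relations are added one at a time as in \cite{Ols}. The additional difficulty is that the factors are fixed and solvable, so the elements $a$ and $b$ satisfy many relations. We control these by a linear estimate, which resembles Osin's estimate for isolated components in relatively hyperbolic groups \cite{Osi} but requires no hyperbolicity.

\section{Preliminaries}\label{se:prel}

A subgroup $B$ of $G$ is a \emph{complement} of the subgroup $A$ if $G = AB$ and $A \cap B = 1$. In this case the formula
$$
ba = (b \triangleright a)(b \triangleleft a), \qquad b \triangleright a \in A, \quad b \triangleleft a \in B,
$$
defines the \emph{canonical matched pair} $(A, B, \triangleright, \triangleleft)$, and $G$ is isomorphic to the associated \emph{bicrossed product} $A \bowtie B$ \cite{Tak}.

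A group has \emph{finite rank} if there is an $n$ such that each of its finitely generated subgroups is generated by $n$ elements. A subgroup $A \leq G$ is \emph{malnormal} if $A \cap gAg^{-1} = 1$ for all $g \notin A$. A group is \emph{ICC} if it is non-trivial and the centralizer of every non-trivial element has infinite index. Every infinite simple group is ICC. We write $C_n$ for the cyclic group of order $n$ and $\wr$ for the restricted wreath product.

The following three results are used to produce examples of admissible groups. The last one is also used to make our products simple.

\begin{lemma}[B. H. Neumann \cite{Neu2}]\label{le:neu}
No group is a union of finitely many cosets of subgroups of infinite index.
\end{lemma}

\begin{lemma}[van der Waerden \cite{vdW}]\label{le:vdw}
For every $k$ and all sufficiently large $p$, any colouring of $\{1, \dots, p\}$ with $k$ colours has a monochromatic arithmetic progression with three distinct terms.
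\end{lemma}

\begin{theorem}[Obraztsov; see {\cite[Theorem 35.1]{Ols}}]\label{th:obr}
Let $(H_m)$ be a countable family of at least two non-trivial countable groups without involutions, and let $n$ be a sufficiently large odd number. There is a countable simple group containing all the $H_m$, in which every proper subgroup is cyclic of order dividing $n$ or is conjugate to a subgroup of some $H_m$.
\end{theorem}

\section{Admissible groups. Examples}\label{se:adm}

The following condition is a weak form of the absence of mixed identities, which is studied in \cite{HO}. Unlike the latter, it is compatible with solvability.

\begin{definition}\label{de:adm}
Let $F$ be a finite subset of a group $A$. A \emph{short word} over $F$ is an expression
$$
W(t) = t^{\varepsilon_1} \alpha_1 \cdots t^{\varepsilon_d} \alpha_d, \qquad 1 \leq d \leq 3, \quad \varepsilon_k = \pm 1, \quad \alpha_k \in F,
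$$
for which there is no $k$ with $\alpha_k = 1$ and $\varepsilon_{k+1} = -\varepsilon_k$, indices being taken modulo $d$. We call $d$ its \emph{degree}. An element $a \in A$ is \emph{$F$-generic} if $W(a) \neq 1$ for all short words $W$ over $F$. A countable group $A$ is \emph{admissible} if it has an $F$-generic element for every finite $F \subseteq A$.
\end{definition}

There are only finitely many short words over $F$. If the exponent sum $\sum \varepsilon_k$ of a short word is zero, then $W(t) = t^{\varepsilon} \alpha_1 t^{-\varepsilon} \alpha_2$ with $\alpha_1 \neq 1$. The solution set of $W(t) = 1$ is then empty or a coset of the centralizer of $\alpha_1$.

\begin{proposition}\label{pr:crit1}
Let $A$ be a countable ICC group, and let $\pi$ be a homomorphism from $A$ to an additive abelian group such that $6\pi(A)$ is infinite. Then $A$ is admissible.
\end{proposition}

\begin{proof}
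Let $W$ be a short word with exponent sum $e$. If $e \neq 0$, then $e$ divides $6$, so the subgroup $\{a \mid e\pi(a) = 0\}$ has infinite index. The solutions of $W(t) = 1$ lie in one coset of this subgroup. If $e = 0$, they lie in a coset of a centralizer of infinite index. Now apply Lemma~\ref{le:neu}.
\end{proof}

\begin{example}\label{ex:adm}
Proposition~\ref{pr:crit1} applies to the following groups.

$(1)$ Let $P = \ZZ^2 \rtimes \ZZ$, where the generator of $\ZZ$ acts by a matrix $M \in {\rm SL}_2(\ZZ)$ of trace greater than $2$, for instance $M = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$. This group is torsion-free, metabelian and polycyclic, so it satisfies the maximum condition and has finite rank. It maps onto $\ZZ$. It is ICC because $1 - M^k$ is injective for $k \neq 0$. Indeed, $(v, 0)$ with $v \neq 0$ has the distinct conjugates $(M^k v, 0)$, while $(v, k)$ with $k \neq 0$ has the distinct conjugates $(v + (1 - M^k)u, k)$, $u \in \ZZ^2$.

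$(2)$ Let $H \neq 1$ be a countable group and $V$ a countable abelian group with $6V$ infinite. Then $H \wr V$ maps onto $V$ and is ICC. Indeed, a non-trivial element of the base group has infinitely many translates, and any other element has infinitely many conjugates under the base group. In particular, every non-trivial countable group $H$ embeds in the admissible group $H \wr \ZZ$.

$(3)$ For a prime $p$, take in $(2)$ the group $H = C_p$ and let $V$ be the direct sum of countably many copies of $C_{p^2}$. We obtain an admissible metabelian group of exponent $p^3$.

$(4)$ Non-abelian free groups of countable rank are ICC and map onto $\ZZ$.
\end{example}

For the minimum condition we need a criterion that applies to simple groups.

\begin{proposition}\label{pr:crit2}
A countable ICC group $A$ containing malnormal subgroups of arbitrarily large prime order is admissible.
\end{proposition}

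\begin{proof}
Let $F \subseteq A$ be finite. We may assume that $F = F^{-1}$. Let $k$ be the number of short words over $F$. Choose a malnormal subgroup $C = \langle c \rangle$ whose prime order $p$ is large enough for Lemma~\ref{le:vdw}.

Let $E$ be the union of the solution sets of the short words over $F$ that have degree $1$ or exponent sum $0$. The set $C(E \cup F)$ is a finite union of cosets of subgroups of infinite index. By Lemma~\ref{le:neu} there is an element $a_0$ outside it. We claim that $Ca_0$ contains an $F$-generic element.

Suppose not, and colour $m \in \{1, \dots, p\}$ by a short word that vanishes at $c^m a_0$. We obtain $a \in Ca_0$, $1 \neq u \in C$ and a short word $W$ with
$$
W(u^{-1}a) = W(a) = W(ua) = 1.
$$
Since $a \notin E$, the word $W$ has degree $2$ or $3$ and has two cyclically consecutive exponents that are equal. After an inversion and a cyclic permutation we may assume that $W(t) = t \alpha t \alpha'$ or $W(t) = t \alpha t \alpha' t^{\pm 1} \alpha''$.

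Put $u' = (a\alpha) u (a\alpha)^{-1}$. Moving the occurrences of $u$ to the left gives
$$
W(ua) = u u' u'' \, W(a), \qquad W(u^{-1}a) = u^{-1} (u')^{-1} (u'')^{-1} \, W(a),
$$
where $u''$ is $1$ or a conjugate of $u^{\pm 1}$. Hence $uu' = (u'')^{-1} = u'u$. As $C$ is malnormal, we obtain first $u' \in C$ and then $a\alpha \in C$. Thus $a_0 \in CF$, a contradiction.
\end{proof}

\begin{example}\label{ex:monster}
Let $\Sigma$ be an infinite set of odd primes. Let $T_\Sigma$ be a group given by Theorem~\ref{th:obr} for the family $(C_p)_{p \in \Sigma}$. It is infinite and simple, and each of its proper subgroups has prime order or order dividing $n$. Hence it satisfies both the maximum and the minimum condition.

If $p \in \Sigma$ and $p > n$, then the normalizer of $C_p$ is a proper subgroup of order divisible by $p$, so it equals $C_p$. Thus $C_p$ is malnormal, and $T_\Sigma$ is admissible by Proposition~\ref{pr:crit2}. Disjoint sets $\Sigma$ give non-isomorphic groups, as we see from the orders of their elements.
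\end{example}

\section{Diagrams and tight systems of relators}\label{se:diag}

Throughout this section $(A_i)_{i \in I}$ is a family of groups, $0 \notin I$ and $A_0 := 1$. A \emph{letter of type $i$} is an element of $A_i$, where $i \in I$. A \emph{word} is a finite non-empty sequence of letters. For a set $\Rr$ of words, $G(\Rr)$ denotes the quotient of the free product of the $A_i$ by the normal closure of $\Rr$.

Let $r = c_1 \cdots c_k$ be a word whose letters have types $i_1, \dots, i_k$. The \emph{positive tile} of $r$ is a $2k$-gon whose corners, read counterclockwise, have the types $i_1, 0, \dots, i_k, 0$ and the labels $c_1, 1, \dots, c_k, 1$. The \emph{negative tile} of $r$ is its mirror image, with all labels inverted. A corner of the positive tile and the corresponding corner of the negative tile are called \emph{mirror corners}.

\begin{definition}\label{de:diag}
A \emph{diagram} $D$ over $\Rr$ is an oriented $2$-sphere obtained from finitely many polygons by gluing their sides in pairs, together with a set of \emph{marked} vertices, such that:
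\begin{enumerate}
\item[(D1)] each polygon is either a copy of a tile of a word in $\Rr$, or is unlabelled and is called a \emph{hole};
\item[(D2)] each vertex has a type in $I \cup \{0\}$, which is the type of all tile corners at that vertex;
\item[(D3)] every vertex of a hole is marked;
\item[(D4)] at an unmarked vertex the product of the labels, read clockwise, is $1$.
\end{enumerate}
A \emph{cancelling pair} consists of two mirror corners at one vertex such that one of the two intervals of corners between them contains only tile corners and has product $1$. This interval may be empty. We call $D$ \emph{reduced} if it has no cancelling pair.
\end{definition}

The \emph{degree} of a vertex is the number of corners at it. We put
\begin{align*}
w(D) &:= \text{the sum of the degrees of the marked vertices},\\
\delta(D) &:= \text{the number of marked vertices} + \text{the total number of sides of the holes}.
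\end{align*}

\begin{definition}\label{de:tight}
A finite set $\Rr$ of words is \emph{tight} if:
\begin{enumerate}
\item[(T1)] every reduced diagram over $\Rr$ without holes has at least three marked vertices;
\item[(T2)] there is an integer $C \geq 1$ such that $w(D) \leq C\delta(D)$ for every reduced diagram $D$ over $\Rr$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:empty}
The empty set is tight. In a diagram over it all polygons are holes, so (T1) is vacuous and (T2) holds with $C = 1$.
\end{example}

The next two statements connect diagrams with the group $G(\Rr)$.

\begin{lemma}\label{le:read}
Let $D$ be a diagram over $\Rr$ with exactly one hole. Suppose that the corners of the hole are labelled, by elements of the appropriate groups $A_i$, so that the clockwise product at every vertex is $1$. Then the counterclockwise product of the labels of the hole is $1$ in $G(\Rr)$.
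\end{lemma}

\begin{proof}
Draw a small circle around each vertex. Give each arc of such a circle the label of the corner that it cuts off, and give the label $1$ to what remains of the sides. Deleting the truncated hole leaves a van Kampen diagram. Its small discs have trivial boundary labels, and its other faces are labelled by words of $\Rr$ or their inverses. Hence its boundary label is trivial in $G(\Rr)$.
\end{proof}

\begin{proposition}\label{pr:embed}
Assume that $\Rr$ satisfies {\rm (T1)}. Let $1 \neq \alpha \in A_i$, $\beta \in A_j$ and $g \in G(\Rr)$ be such that $\alpha = g\beta g^{-1}$ in $G(\Rr)$. Then $i = j$, $\beta \neq 1$, and $g$ lies in the image of $A_i$. In particular, each $A_i$ embeds in $G(\Rr)$ as a malnormal subgroup, and $A_i \cap gA_jg^{-1} = 1$ for all $g$ and all $i \neq j$.
\end{proposition}

\begin{proof}
For $m \in I$ choose a connected pointed CW-complex $Y_m$ with fundamental group $A_m$. Join its base point by an edge $e_m$ to a common point $Y_0$, and call the resulting space $Y$. Cutting $Y$ at the midpoints of the edges $e_m$ gives one \emph{piece} with fundamental group $A_m$ for each $m \in I \cup \{0\}$. For each word $c_1 \cdots c_k$ of $\Rr$ attach a $2$-cell along the path $e_{i_1} c_1 e_{i_1}^{-1} \cdots e_{i_k} c_k e_{i_k}^{-1}$. This gives a space $X$ with fundamental group $G(\Rr)$.

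The given relation yields a map $f$ from an annulus to $X$. It sends the boundary circles to loops in $Y_i$ and $Y_j$ representing $\alpha$ and $\beta$, and a segment joining them to a path representing $g$. By transversality we may assume the following. Finitely many disjoint discs are mapped onto $2$-cells by the characteristic maps, and the rest of the annulus is mapped to $Y$. There the preimage of the midpoints consists of disjoint circles and of arcs ending on the discs. Among all such maps choose one with the fewest discs. Let $Q$ be the union of the discs, arcs and circles. Each component of the complement of $Q$, which we call a \emph{zone}, is mapped to one piece of $Y$.

Regard the annulus as a subset of the sphere, and let $Q'$ be a component of $Q$ that contains a disc. It is a connected plane graph whose vertices are the discs. Its dual is a sphere glued from tiles, one for each disc. The vertices of the dual correspond to the boundary circles of a regular neighbourhood of $Q'$. Up to conjugation and inversion, the product of the labels at a vertex is the class of that circle in the fundamental group of its piece. Marking the vertices where this product is non-trivial, we obtain a diagram $D'$ without holes.

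The diagram $D'$ is reduced. Indeed, a cancelling pair gives two discs mapped to the same $2$-cell with opposite orientations. It also gives a simple path in a zone that joins corresponding points of their boundaries and is mapped to a null-homotopic loop in $Y$. A regular neighbourhood of the two discs and the path is a disc whose boundary is null-homotopic in $Y$. Redefining $f$ on this disc removes two discs without changing $\alpha$, $\beta$ or $g$, contrary to minimality. By (T1), $D'$ has at least three marked vertices.

Now form a graph whose nodes are the thickened components of $Q$, the zones between them, and the two discs that complete the annulus to a sphere. Its edges are the circles separating these surfaces. It is a finite tree, since every circle separates the sphere. Call a circle \emph{essential} if its image is not null-homotopic in the piece to which the adjacent zone is mapped. Keep only the essential edges. In the resulting forest:
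\begin{itemize}
\item a component of $Q$ which is a circle has degree $0$;
\item any other component of $Q$ has degree at least $3$;
\item a zone does not have degree $1$, because in the fundamental group of a planar surface each boundary circle lies in the normal closure of the others.
\end{itemize}
So only the two added discs can be leaves. A finite forest with at most two leaves has no node of degree at least $3$. Hence the only possible essential circles are the two boundary circles of the annulus.

The circle representing $\alpha$ is essential, so its zone has a second essential circle, which must be the one representing $\beta$. Thus $i = j$ and $\beta \neq 1$. Moreover, a path in this zone joins the base points of the two circles, and it represents an element of $A_i$. It differs from the original segment by a power of a boundary circle, so $g$ lies in the image of $A_i$.
\end{proof}

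We now come to the key step.

\begin{theorem}\label{th:step}
Let $\Rr$ be tight, let $i \neq j$, and assume that $A := A_i$ and $B := A_j$ are admissible. Let $x$ be a word whose value in $G(\Rr)$ does not lie in $AB$. Then there exist $a \in A$ and $b \in B$ such that $\Rr \cup \{abx^{-1}\}$ is tight.
\end{theorem}

\begin{proof}
Let $C$ be the constant of (T2) for $\Rr$. Let $s$ be the number of sides of a tile of $abx^{-1}$; it does not depend on $a$ and $b$. Put
$$
K := 2sC, \qquad L := 12K.
$$
Let $\Omega$ be the finite set consisting of the letters of $x$, the letters of the words of $\Rr$, and their inverses. Let $F_A \subseteq A$ be the set of all products of at most $L$ letters of $\Omega$ of type $i$, including the empty product. Define $F_B \subseteq B$ in the same way. Choose an $F_A$-generic element $a \in A$ and an $F_B$-generic element $b \in B$.

The tiles of $abx^{-1}$ will be called \emph{new}. The two corners of a new tile that come from the letters $a$ and $b$ will be called \emph{principal}. Let $D$ be a reduced diagram over $\Rr \cup \{abx^{-1}\}$. If $D$ has no new tile, the requirements of (T1) and (T2) hold for $D$ by hypothesis. So assume that it has one.

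\emph{Step 1: the graph $\Gamma$ and its regions.} In each new tile draw a diagonal joining the two principal corners. It cuts the tile into two \emph{half-tiles}. The diagonals and their endpoints form a non-empty plane graph $\Gamma$, possibly disconnected. It is bipartite, since each edge joins a vertex of type $i$ to one of type $j$. Write $d(v)$ for the degree of a vertex $v$ in $\Gamma$. The diagonals cut a neighbourhood of $v$ into $d(v)$ \emph{sectors}.

Cutting the sphere along $\Gamma$ gives compact planar surfaces, which we call \emph{regions}. For a region $R$ let $\ell(R)$ be the total number of sides of its boundary. Every boundary component has even length, at least $2$. Let $\delta(R)$ be the number of marked vertices in the interior of $R$ plus the total number of sides of the holes in $R$.

We turn $R$ into a diagram $\widehat{R}$ over $\Rr$. Cap each boundary component with a polygon, and erase the diagonals between this polygon and the adjacent half-tiles. Each half-tile has exactly one diagonal side, so the cap and these half-tiles merge into one polygon. We declare it to be a hole and forget its labels. The vertices of $\widehat{R}$ are the interior vertices of $R$ and the sectors of $R$. We mark the interior vertices that were marked in $D$, and all vertices of the new holes. In particular, all sectors are marked.

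The degree of a sector in $\widehat{R}$ is one more than the number of non-principal corners of $D$ in it. A cancelling pair of $\widehat{R}$ would be a cancelling pair of $D$, so $\widehat{R}$ is reduced. The new holes have at most $s\ell(R)$ sides in total, hence at most $s\ell(R)$ vertices. Therefore $\delta(\widehat{R}) \leq \delta(R) + 2s\ell(R)$, and (T2) for $\Rr$ gives
\begin{equation}\label{eq:w}
w(\widehat{R}) \leq K \bigl( \ell(R) + \delta(R) \bigr).
\end{equation}
Call a sector \emph{heavy} if its degree in $\widehat{R}$ exceeds $L$, and let $h(R)$ be the number of heavy sectors of $R$. By \eqref{eq:w},
\begin{equation}\label{eq:h}
h(R) \leq \Bigl\lfloor \frac{\ell(R) + \delta(R)}{12} \Bigr\rfloor .
\end{equation}

\emph{Step 2: an unmarked vertex $v$ of $\Gamma$ with $d(v) \leq 3$ has a heavy sector.} Suppose not, and assume that $v$ has type $i$; the other case is the same. Put $d = d(v)$. Condition (D4) at $v$ reads
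$$
a^{\varepsilon_1} \alpha_1 \cdots a^{\varepsilon_d} \alpha_d = 1,
$$
where $\alpha_k \in F_A$ is the product of the labels of the non-principal corners in the $k$-th sector. Since $a$ is $F_A$-generic, there is a $k$ with $\alpha_k = 1$ and $\varepsilon_{k+1} = -\varepsilon_k$. This is a cancelling pair, a contradiction.

\emph{Step 3: if $\delta(R) = 0$, then $\ell(R) \geq 4$.} Otherwise $\ell(R) = 2$, so $R$ is a disc with one sector of type $i$ and one of type $j$. Let $\alpha \in A$ and $\beta \in B$ be the products of the labels of the non-principal corners in these sectors.

The diagram $\widehat{R}$ has a single hole, made of a cap and two half-tiles. Give the labels $\alpha^{-1}$ and $\beta^{-1}$ to the two corners of the hole that come from the cap, and restore the original labels at its other corners. Since $\delta(R) = 0$, the product at every vertex is now $1$.

Read the hole counterclockwise. The half-tile leading from the sector of type $i$ to the sector of type $j$ contributes $1$ if its tile is positive, and $x$ if it is negative. The half-tile leading back contributes $x^{-1}$ if its tile is positive, and $1$ if it is negative. Lemma~\ref{le:read} therefore gives
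$$
\alpha^{-1} \, y \, \beta^{-1} z^{-1} = 1 \quad \text{in } G(\Rr), \qquad y, z \in \{1, x\},
$$
where $y = z$ exactly when the two tiles have opposite signs. If $y \neq z$, then $x \in AB$, contrary to the hypothesis. If $y = z$, then $\alpha \in A \cap yBy^{-1}$, so $\alpha = 1$ by Proposition~\ref{pr:embed}. In that case the two principal corners of type $i$ form a cancelling pair of $D$, which is again impossible.

\emph{Step 4: counting curvature.} Let $\Gamma$ have $V$ vertices and $E$ edges. Then $V - E + \sum_R \chi(R) = 2$ and $\sum_v d(v) = \sum_R \ell(R) = 2E$. Hence
$$
\sum_{v \in \Gamma} \bigl( 4 - d(v) \bigr) + \sum_R \bigl( 4\chi(R) - \ell(R) \bigr) = 8 .
$$
Let $\mathcal{M}$ be the set of marked vertices of $D$ that lie on $\Gamma$. By Step 2, the unmarked vertices contribute at most $3\sum_R h(R)$ to the first sum. Since $\chi(R) \leq 1$, we obtain
\begin{equation}\label{eq:curv}
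8 \leq \sum_{v \in \mathcal{M}} \bigl( 4 - d(v) \bigr) + \sum_R \kappa(R), \qquad \kappa(R) := 4 - \ell(R) + 3h(R).
\end{equation}
We shall use three estimates, in which $\ell = \ell(R)$:
\begin{enumerate}
\item[(a)] if $\delta(R) = 0$, then $\kappa(R) \leq -(\ell - 4)/2 \leq 0$;
\item[(b)] if $\delta(R) \geq 1$, then $\kappa(R) \leq 5\delta(R) - \ell/2$;
\item[(c)] if $\delta(R) \leq 2$, then $\kappa(R) \leq 2$.
\end{enumerate}
By \eqref{eq:h} we always have $\kappa(R) \leq 4 - 3\ell/4 + \delta(R)/4$. This proves (b). It also proves (a) for $\ell \geq 12$ and (c) for $\ell \geq 10$. In the remaining cases \eqref{eq:h} gives $h(R) = 0$, so $\kappa(R) = 4 - \ell$. Then (a) follows from Step 3, and (c) follows from $\ell \geq 2$.

\emph{Step 5: proof of {\rm (T1)}.} Suppose that $D$ has no holes and at most two marked vertices. A marked vertex on $\Gamma$ contributes at most $3$ to \eqref{eq:curv}. A region with a marked vertex in its interior contributes at most $2$, by (c). Every other region contributes at most $0$, by (a). The right hand side of \eqref{eq:curv} is thus at most $6$, a contradiction.

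\emph{Step 6: proof of {\rm (T2)}.} We have $|\mathcal{M}| + \sum_R \delta(R) = \delta(D)$. Substituting (a) and (b) in \eqref{eq:curv} gives
\begin{equation}\label{eq:lin}
\sum_{v \in \mathcal{M}} d(v) + \frac12 \sum_{\delta(R) = 0} \bigl( \ell(R) - 4 \bigr) + \frac12 \sum_{\delta(R) > 0} \ell(R) \leq 5\delta(D),
\end{equation}
and all terms on the left are non-negative. Let $\mathcal{S}$ be the set of regions $R$ that have $\delta(R) > 0$ or have a sector at a vertex of $\mathcal{M}$. At most $\sum_{v \in \mathcal{M}} d(v)$ regions have such a sector. Hence \eqref{eq:lin} yields
$$
\sum_{R \in \mathcal{S}} \ell(R) \leq 4\sum_{v \in \mathcal{M}} d(v) + \sum_{\delta(R) = 0} \bigl( \ell(R) - 4 \bigr) + \sum_{\delta(R) > 0} \ell(R) \leq 20\,\delta(D).
$$
The degree in $D$ of a vertex of $\mathcal{M}$ is the sum of the degrees of its sectors. Any other marked vertex of $D$ lies in the interior of some $R \in \mathcal{S}$ and has the same degree in $\widehat{R}$. Using \eqref{eq:w} we conclude that
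$$
w(D) \leq \sum_{R \in \mathcal{S}} w(\widehat{R}) \leq 21K\,\delta(D).
$$
Thus (T2) holds with the constant $21K$.
\end{proof}

\section{Bicrossed products and the factorization problem}\label{se:main}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $(A_i)_{i \in I}$ be a finite or countable family of admissible groups, with $|I| \geq 2$. There is a countable simple group $G$ containing all the $A_i$ as malnormal subgroups such that
$$
G = A_i A_j \quad \text{and} \quad A_i \cap A_j = 1 \qquad \text{for all } i \neq j.
$$
\end{theorem}

\begin{proof}
Add to the family two non-isomorphic groups $T$ and $T'$ from Example~\ref{ex:monster}. They are needed only to make $G$ simple.

There are countably many triples $(i, j, x)$ with $i \neq j$ and $x$ a word. List them as $(i_n, j_n, x_n)$, $n \geq 1$. We define tight sets $\Rr_0 \subseteq \Rr_1 \subseteq \cdots$, starting from $\Rr_0 = \emptyset$. If $x_n \in A_{i_n}A_{j_n}$ in $G(\Rr_{n-1})$, put $\Rr_n = \Rr_{n-1}$. Otherwise let $\Rr_n = \Rr_{n-1} \cup \{abx_n^{-1}\}$ be the tight set given by Theorem~\ref{th:step}. Put
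$$
G := G\Bigl(\,\bigcup_{n} \Rr_n\Bigr).
$$
By construction $G = A_iA_j$ for all $i \neq j$. Any relation that holds in $G$ already holds in some $G(\Rr_n)$. Proposition~\ref{pr:embed} therefore shows that the $A_i$ embed in $G$, are malnormal, and intersect pairwise trivially.

It remains to prove that $G$ is simple. We first show that $T$ is a maximal subgroup. Let $T \leq M < G$. Then $M = T(M \cap T')$, and $M \cap T'$ is a proper subgroup of $T'$, hence finite. So $T$ has finite index in $M$. Since $T$ is infinite, $T \cap gTg^{-1} \neq 1$ for every $g \in M$, and malnormality gives $M = T$.

Let $N \neq 1$ be a normal subgroup of $G$. It is not contained in the proper malnormal subgroup $T$. Hence $NT = G$, and $G/N$ is a quotient of the simple group $T$. In the same way $G/N$ is a quotient of $T'$. As $T \not\cong T'$, we obtain $N = G$.
\end{proof}

For admissible factors the factorization problem thus has the largest possible number of solutions.

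\begin{corollary}\label{co:univ}
Let $A$ and $B$ be admissible groups. Every countable group embeds in a simple bicrossed product $A \bowtie B$. Up to isomorphism there are exactly $2^{\aleph_0}$ simple bicrossed products of $A$ and $B$.
\end{corollary}

\begin{proof}
Given a countable group $H \neq 1$, apply Theorem~\ref{th:main} to the groups $A$, $B$ and $H \wr \ZZ$. There are $2^{\aleph_0}$ isomorphism classes of finitely generated groups \cite{Neu1}, and a countable group has only countably many finitely generated subgroups. So at least $2^{\aleph_0}$ products occur. This is also the number of isomorphism classes of countable groups.
\end{proof}

The following special cases answer the inheritance problem.

\begin{corollary}\label{co:inh}
Let $H$ be a countable group. For each of the following conditions there is a simple group $G$ that contains $H$ and satisfies the condition.
\begin{enumerate}
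\item[(1)] $G = AB = AC = BC$, where $A$, $B$, $C$ are isomorphic to the polycyclic group $P = \ZZ^2 \rtimes \ZZ$ and intersect pairwise trivially.
\item[(2)] $G = A \bowtie B$, where $A$ and $B$ satisfy both the maximum and the minimum condition.
\item[(3)] $G = A \bowtie B$, where $A$ and $B$ are metabelian groups of exponent $p^3$, for a given prime $p$.
\end{enumerate}
In particular, the maximum condition, the minimum condition, finite rank and finite exponent are not inherited by a product of two subgroups. Moreover, a group $G = AB = AC = BC$ with $A$, $B$, $C$ polycyclic need not be polycyclic-by-finite.
\end{corollary}

\begin{proof}
We may assume that $H \neq 1$. Apply Theorem~\ref{th:main} to $H \wr \ZZ$ together with copies of the groups of Example~\ref{ex:adm}(1), Example~\ref{ex:monster} and Example~\ref{ex:adm}(3), respectively. If $H$ is free of infinite rank, then $G$ satisfies neither chain condition, has infinite rank, and is neither periodic nor polycyclic-by-finite.
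\end{proof}

\begin{example}\label{ex:six}
The group $P$ is a product of three infinite cyclic subgroups, with unique decomposition. By Corollary~\ref{co:inh}(1), every countable group embeds in a simple group $G$ having elements $g_1, \dots, g_6$ for which the map
$$
\ZZ^6 \to G, \qquad (n_1, \dots, n_6) \mapsto g_1^{n_1} \cdots g_6^{n_6}
$$
is a bijection.
\end{example}

\begin{example}\label{ex:hopf}
Let $k$ be a field and let $G = P \bowtie P$ contain a free group of infinite rank. The Hopf algebra $k[G]$ is a bicrossed product of two copies of $k[P]$, and $k[P]$ is Noetherian by Hall's theorem \cite{Hal}. A strictly ascending chain of subgroups of $G$ gives a strictly ascending chain of left ideals of $k[G]$, generated by their augmentation ideals. Thus a bicrossed product of two Noetherian Hopf algebras need not be Noetherian.
\end{example}

\begin{remark}\label{re:limits}
Some hypothesis on the factors is necessary, by It\^{o}'s theorem. An admissible group is ICC: if $\alpha \neq 1$ has finitely many conjugates, then no element is generic for the set formed by these conjugates and their inverses. So our results say nothing about nilpotent-by-finite factors, and in particular nothing about products of Chernikov groups. The proof also does not carry over to Lie or Leibniz algebras. We do not know whether a bicrossed product of two metabelian Leibniz algebras can contain a non-abelian free Lie algebra.
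\end{remark}

\section{Classifying complements: the case of an admissible subgroup}\label{se:compl}

Let $B$ be a complement of $A$ in $G$, with canonical matched pair $(A, B, \triangleright, \triangleleft)$. We recall from \cite{AM2} how the other complements arise from $B$. If $B'$ is a complement of $A$, then for each $b \in B$ there is a unique $r(b) \in A$ with $r(b)b \in B'$. The map $r: B \to A$ is called a \emph{deformation map}. Through the bijection $b \mapsto r(b)b$, the group $B'$ is isomorphic to the \emph{$r$-deformation} $B_r$, which is the set $B$ with the multiplication
$$
b \bullet b' := \bigl( b \triangleleft r(b') \bigr)\, b'.
$$
The number of isomorphism classes of complements is the \emph{factorization index} $[G : A]^f$. Our last result shows how far a deformation can move a group.

\begin{theorem}\label{th:compl}
Let $A$ and $B$ be admissible groups and let $\mathcal{F}$ be a countable family of admissible groups. There is a matched pair $(A, B, \triangleright, \triangleleft)$ such that $G = A \bowtie B$ is simple and every member of $\mathcal{F}$ is isomorphic to a complement of $A$ in $G$, hence to an $r$-deformation of $B$.
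\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} to the family formed by $A$, $B$ and the members of $\mathcal{F}$, and take the canonical matched pair of the factorization $G = AB$.
\end{proof}

\begin{example}
Take $A = B = P$. There is a single matched pair of two copies of $P$ for which the $r$-deformations of $P$ include all non-abelian free groups of countable rank, a metabelian group of exponent $p^3$ for every prime $p$, an infinite simple group whose proper subgroups are all finite, and the group $H \wr \ZZ$ for every non-trivial finitely presented group $H$. In particular, the polycyclic subgroup $P$ of the finitely generated simple group $G = P \bowtie P$ has infinite factorization index $[G : P]^f$.
\end{example}

\end{document}
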